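\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{running}{Example}

\newcommand\R{\mathbb{R}}
\newcommand\trans{\mathsf{T}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Betti numbers of fewnomial complete intersections:\\
Sharp growth in terms of the monomial dependency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fewnomial bounds of Bihan and Sottile concern the positive solutions of square
systems and the Betti numbers of hypersurfaces. The bound for hypersurfaces is
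exponential in the number of variables, and its extension to complete intersections
was posed as an open problem.

We consider $r$ equations with $m$ monomials and {\em monomial dependency} $d$.
First, we prove a duality theorem that relates the cohomology of the positive solution
set to that of sets of dimension at most $d+r-2$. As our main result, we obtain a bound
of Bihan--Sottile type on the total Betti number for every $r$, and we show that, for
fixed $d$ and $r$, the maximum is of order exactly $m^{d+r-2}$. Finally, we construct
hypersurfaces whose number of connected components is of order at least $m^{d-2}$.
In particular, this number has a bound independent of the number of variables if and
only if $d\le2$.
\end{abstract}

\section{Introduction}

Sparse polynomial equations in positive variables occur throughout the sciences; for
example, they define the equilibria of reaction networks. {\em Fewnomial theory} bounds
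the topology of their solution sets in terms of the number of monomials, independently
of the degrees. Consider $r$ linearly independent equations in $n$ positive variables
with $m$ monomials in total, whose exponent vectors affinely span $\R^n$. The number
$d=m-n-1$ of affine dependencies between these vectors is the {\em monomial
dependency}~\cite{MR}, also known as the codimension of the support. Let $Z$ be the
solution set, and assume for now that it is {\em regular}, that is, the Jacobian matrix
has rank $r$ on $Z$. Let $b(Z)$ be the sum of its Betti numbers.

Khovanskii~\cite{Kh} bounded $b(Z)$ for every $r$, by an expression containing the
factor $2^{\binom{n+d}{2}}$. For square systems ($r=n$), Bihan and Sottile~\cite{BS07}
obtained the bound $\frac{e^2+3}{4}\,2^{\binom d2}n^d$, in which only $d$ enters the
exponent quadratically. Recently, the constant has been lowered to $\frac32$~\cite{WW},
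and systems with $\binom{n+d}{n}$ solutions have been found~\cite{Bi,WW}.
For hypersurfaces ($r=1$), Bihan and Sottile~\cite{BS09} showed
\[
b(Z)\le (e^2+3)\,2^{\binom d2}\,n^d\,2^{n-3},
\]
and they called the adaptation of their methods to complete intersections ``an important
open problem''. To our knowledge, this problem has remained open, and the factor $2^n$
has been removed only for the number $b_0(Z)$ of connected components. Building
on~\cite{FNR}, Bihan, Humbert, and Tavenas~\cite{BHT} proved
$b_0(Z)\le 8\,(n+1)^{d-1}2^{\binom{d-1}{2}}$ for hypersurfaces. They also showed that
combinatorial patchworking yields at most $d+1$ components. Deng, Rojas, and
Russell~\cite{DRR} proved $b_0(Z)\le3$ for $d=2$ and noted that the maximum is unknown
for $d=3$. We are not aware of an earlier lower bound that grows with $n$ for fixed $d$.

In this work, we solve the problem of Bihan and Sottile and determine the order of
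growth. Let $d\ge1$ and $k=d+r-2\ge1$. First, for every $r$,
\[
b(Z)\le 2^{\binom{d-1}{2}}\,(d-1)!\,\Big(\frac{Cm}{k}\Big)^{k},
\]
where $C$ is an absolute constant. The last factor is always at most $2^{O(m)}$, and it
is polynomial in $m$ for fixed $k$. Second, for $m\ge12k$, there are systems with
$b(Z)\ge(m/8k)^k-1$. Hence, for fixed $d$ and $r$, the maximum of $b(Z)$ is
$\Theta(m^{d+r-2})$; for hypersurfaces, it is $\Theta(n^{d-1})$. Third, for every
$d\ge3$, there are hypersurfaces with $\Omega(n^{d-2})$ components, even with only two
negative coefficients. The first case is visible in Example~\ref{exa:1}, where a
function with $n+4$ monomials,
\[
c_1+c_2\,(x_1\cdots x_n)^t+c_3\,(x_1^{-t}+\cdots+x_n^{-t})-c_4\,x^\alpha-c_5\,x^\beta ,
\]
has a zero set with at least $n+1$ compact components.

For $b_0$, we do not close the remaining gap between $n^{d-2}$ and $n^{d-1}$. We also do
not claim that the factor $2^{\binom{d-1}{2}}$ is optimal, and for $r=n$, the bounds
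in~\cite{BS07,WW} are better than ours.

Our starting point is the approach of Deshpande and M\"uller~\cite{DM}, based
on~\cite{MR}. They rewrite a system as $d$ binomial conditions on the coefficient
polytope, and they study the case where these conditions {\em decompose} into
{\em univariate} ones of the form $\prod_i(1+q_it)^{b_i}=\text{const}$. A general system
does not decompose. However, once we attach multipliers to the $r$ linear and the $d$
binomial conditions, the resulting single inequality is a sum of $m$ univariate terms.
We eliminate these terms one at a time, keeping track of cohomology, until only the
multipliers remain. For the lower bounds, we assemble systems from univariate blocks of
the above form.

Several ingredients are classical. The use of half-spaces of multipliers is that of the
Fourier--Sato transform~\cite{KS}, and it parallels the theory of few
quadrics~\cite{Ba,AL}. The function that remains after elimination is the relative
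entropy, known from nonnegativity certificates~\cite{CS} and closely related to the
Horn--Kapranov uniformization~\cite{Ka}. We count its critical points by the
Khovanskii--Rolle method~\cite{Kh,BS07}, and the constructions use Chebyshev polynomials
and Gauss quadrature~\cite{Sz}. The results depend on each other as follows.

\begin{center}
\begin{tabular}{ccc}
Lemma~\ref{lem:one} (one variable)\\
$\downarrow$\\
Theorem~\ref{thm:dual} (duality) & $\to$ & Corollary~\ref{cor:hyp} (hypersurfaces)\\
$\downarrow$ && $\downarrow$\\
Theorems~\ref{thm:upper} and~\ref{thm:lower} (Betti numbers) &&
Theorem~\ref{thm:comp} (components)
\end{tabular}
\end{center}

\subsubsection*{Organization of the work}

Section~\ref{sec:prev} collects what we need about polynomial systems and cohomology.
In Section~\ref{sec:dual}, we prove the duality theorem. In Section~\ref{sec:betti}, we
derive our main result, the upper and lower bounds on the total Betti number, and in
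Section~\ref{sec:comp}, we turn to connected components. Section~\ref{sec:exa} contains
three examples. Two technical lemmas are proved in the appendix.

\subsubsection*{Notation}

We write $\R_>$ for the positive reals, $\circ$ for the componentwise product, and
$\mathbf 1$ for the vector of ones. Logarithms and quotients of vectors are taken
componentwise. For $B=(b^1,\ldots,b^m)\in\R^{n\times m}$ and $x\in\R^n_>$, the vector
$x^B$ has entries $x^{b^i}=\prod_jx_j^{b^i_j}$. By $T$, we denote the Chebyshev
polynomial of degree $N\ge1$. Its $N+1$ extremal points divide $[-1,1]$ into $N$
intervals, and $T$ maps the interior of each diffeomorphically onto $(-1,1)$.

\section{Previous results} \label{sec:prev}

\subsection{Polynomial systems}

\begin{definition} \label{def:sys}
For $A\in\R^{r\times m}$ of rank $r\ge1$, $B\in\R^{n\times m}$, and $c\in\R^m_>$, let
\[
Z=\{x\in\R^n_>\mid A\,(c\circ x^B)=0\}.
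\]
\begin{enumerate}[(i)]
\item The {\em monomial dependency subspace} is
$D=\{z\in\R^m\mid Bz=0,\ \mathbf 1\cdot z=0\}$, and $d=\dim D$. We assume that the
columns of $B$ affinely span $\R^n$, so that $m=n+d+1$. (Otherwise, $Z$ just acquires a
Euclidean factor.)
\item We call $\Lambda=\im A^\trans\subseteq\R^m$ the {\em multiplier subspace}.
\item We set $X_c=\{y\in\R^m_>\mid z\cdot\ln(y/c)=0\text{ for all }z\in D\}$ and
$Y=X_c\cap\ker A$.
\end{enumerate}
\end{definition}

In the terminology of~\cite{MR,DM}, $Y$ is the cone over the solution set on the
coefficient polytope (for one class). The following fact is the corresponding case of
the parametrization in~\cite{MR}. It follows by taking logarithms.

\begin{fact} \label{fac:cone}
The map $(x,t)\mapsto t\,c\circ x^B$ is a homeomorphism from $\R^n_>\times\R_>$ onto
$X_c$. It maps $Z\times\R_>$ onto $Y$.
\end{fact}

We will construct systems by prescribing the two subspaces.

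\begin{fact} \label{fac:real}
Any subspaces $0\ne\Lambda\subseteq\R^m$ and $D\subsetneq\mathbf 1^\perp$ arise from a
system. If $D$ is rational, then $B$ can be chosen nonnegative and integral. If all
nonzero $z\in D$ have at least three nonzero entries, then the columns of $B$ are
distinct. For almost all $c$, the set $Z$ is regular.
\end{fact}
\begin{proof}
Choose the rows of $A$ as a basis of $\Lambda$, and the rows of $B$ such that, together
with $\mathbf 1$, they form a basis of $D^\perp$. Two equal columns of $B$ would give a
vector in $D$ with two nonzero entries. Finally, $(x,c)\mapsto A\,(c\circ x^B)$ is a
submersion, and Sard's theorem applies.
\end{proof}

\subsection{Cohomology with compact supports}

All spaces below are locally closed subsets of Euclidean spaces, and coefficients are
taken in an arbitrary fixed field. We write $H^q_c$ for sheaf cohomology with compact
supports, $b_c(X)=\sum_q\dim H^q_c(X)$, and $b(X)=\sum_q\dim H_q(X)$. We call $X$
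{\em negligible} if $b_c(X)=0$. We use the following standard facts~\cite{Iv,KS}.

\begin{enumerate}[(C1)]
\item For $X'\subseteq X$ closed, there is a long exact sequence
\[
\cdots\to H^q_c(X\setminus X')\to H^q_c(X)\to H^q_c(X')\to
H^{q+1}_c(X\setminus X')\to\cdots .
\]
\item Closed half-spaces and half-open intervals are negligible. If all fibers of a
continuous map defined on $X$ are negligible, then so is $X$.
\item A proper surjection whose fibers are points or compact intervals induces an
isomorphism on $H_c^*$.
\item $H^q_c(X\times\R)\cong H_c^{q-1}(X)$. Further, $\dim H^0_c(X)$ is at least the
size of any family of disjoint, nonempty, compact open subsets of $X$.
\item For an oriented $p$-manifold $X$, $H^q_c(X)\cong H_{p-q}(X)$. For
$X\subseteq\R^n$ closed, $\tilde H_q(\R^n\setminus X)\cong H_c^{n-1-q}(X)$, where
$\tilde H_{-1}(\emptyset)$ has dimension one.
\end{enumerate}
A regular $Z$ is an oriented manifold, and hence $b(Z)=b_c(Z)$.

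\section{Duality} \label{sec:dual}

We first treat one variable, then systems, and finally hypersurfaces.

\begin{definition}
A pair $(\alpha,\zeta)\in\R^2$ is {\em compatible} if
\[
\alpha>0,\ \zeta\ge0,\qquad\text{or}\qquad\alpha<0,\ \zeta<0,\qquad\text{or}\qquad
\alpha=\zeta=0 .
\]
A pair $(a,z)\in\Lambda\times D$ is compatible if all $(a_i,z_i)$ are. In this case, let
\[
\Phi(a,z)=\sum_{i\,:\,z_i\ne0}z_i\ln\frac{a_ic_i}{z_i}.
\]
A {\em cell} of a subspace of $\R^m$ is the set of all its vectors with a given sign
vector. If $\sigma$ is a cell or a single point of $\Lambda$, then $s(\sigma)$ denotes
the number of negative entries of its vectors, and
\[
K(\sigma)=\{(a,z)\in\sigma\times D\mid(a,z)\text{ is compatible and }\Phi(a,z)\ge0\}.
\]
\end{definition}

Since $\mathbf 1\cdot z=0$, we have $\Phi(ta,t'z)=t'\,\Phi(a,z)$ for $t,t'>0$. Hence,
modulo scaling, the sets $K(\sigma)$ have dimension at most $d+r-2$.

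\subsection{One variable}

\begin{lemma} \label{lem:one}
Let $\alpha,\zeta,g$ be continuous functions on a space $X$, where $\alpha$ has constant
sign, and let $c>0$. Where $(\alpha,\zeta)$ is compatible, let
$h=\zeta+\zeta\ln(\alpha c/\zeta)$, with $h=0$ for $\zeta=0$. Define
\begin{align*}
W&=\{(v,y)\in X\times\R_>\mid\alpha(v)\,y-\zeta(v)\ln(y/c)+g(v)\ge0\},\\
X'&=\{v\in X\mid(\alpha(v),\zeta(v))\text{ is compatible and }h(v)+g(v)\ge0\}.
\end{align*}
Then $H^q_c(W)\cong H^{q-1}_c(X')$ if $\alpha\ge0$, and $H^q_c(W)\cong H^q_c(X')$ if
$\alpha<0$.
\end{lemma}
\begin{proof}
Let $\psi(y)=\alpha y-\zeta\ln(y/c)$, and consider the fibers of $W\to X$.

Case $\alpha\ge0$: If $(\alpha,\zeta)$ is compatible, then $\psi$ is convex with infimum
$h$. Otherwise, $\psi$ is a monotone bijection onto $\R$. Hence $X'$ is the set of
points whose fiber is all of $\R_>$, and it is closed. Every other fiber is empty or has
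one of the forms $(0,y_1]$, $[y_2,\infty)$, or $(0,y_1]\cup[y_2,\infty)$ with $y_1<y_2$.
By (C2), the complement of $X'\times\R_>$ in $W$ is negligible. Now use (C1) and (C4).

Case $\alpha<0$: Where $\zeta\ge0$, the function $\psi$ decreases to $-\infty$, and the
fiber is empty or of the form $(0,y_1]$. Hence this closed part of $W$ is negligible.
Where $\zeta<0$, the function $\psi$ is concave with maximum $h$, and it tends to
$-\infty$ at both ends of $\R_>$, locally uniformly in $v$. Hence the remaining part of
$W$ maps properly onto $X'$, with points or compact intervals as fibers. Now use (C1)
and (C3).
\end{proof}

\subsection{Systems}

\begin{theorem}[duality] \label{thm:dual}
For $\sigma\subseteq\Lambda$, let
\[
W(\sigma)=\Big\{(a,z,y)\in\sigma\times D\times\R^m_>\ \Big|\
\sum_{i=1}^m\big(a_iy_i-z_i\ln(y_i/c_i)\big)\ge0\Big\}.
\]
\begin{enumerate}[1.]
\item $H^q_c(Z)\cong H_c^{q+d+r+1}(W(\Lambda))$.
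\item If $\sigma$ is a cell or a point, then
$H^q_c(W(\sigma))\cong H_c^{q-m+s(\sigma)}(K(\sigma))$.
\item With sums over the cells of $\Lambda$,
\[
\sum_{\dim\sigma=r}b_c(K(\sigma))-\sum_{\dim\sigma<r}b_c(K(\sigma))
\ \le\ b_c(Z)\ \le\ \sum_\sigma b_c(K(\sigma)).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
1. For fixed $y$, the sum is a linear function of $(a,z)\in\Lambda\times D$, which
vanishes identically if and only if $y\in Y$. Hence $W(\Lambda)$ contains the closed set
$\Lambda\times D\times Y$, and its complement has closed half-spaces as fibers over
$y\notin Y$. The claim follows from (C1), (C2), (C4), and Fact~\ref{fac:cone}.

2. Apply Lemma~\ref{lem:one} successively to $y_1,\ldots,y_m$. Step $i$ restricts to
compatible $(a_i,z_i)$ and replaces the $i$-th summand by $z_i+z_i\ln(a_ic_i/z_i)$.
This function is continuous on the restricted space, since $a_i$ has constant sign.
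The degree shifts by one if and only if $a_i\ge0$. After $m$ steps, the sum equals
$\Phi(a,z)$, since $\mathbf 1\cdot z=0$.

3. For every $j$, the union of the cells of dimension at most $j$ is closed, and the
cells of dimension $j$ are open in it. By (C1) and statements 1 and 2, we get the upper
bound. For the lower bound, apply (C1) to the open subset of $W(\Lambda)$ over the cells
of dimension $r$, and bound $b_c$ of its complement in the same way.
\end{proof}

\subsection{Hypersurfaces}

For one equation, we obtain the homology of the negative region exactly.

\begin{corollary} \label{cor:hyp}
Let $f(x)=a\cdot(c\circ x^B)$, where $a\in\{-1,1\}^m$ has $s\ge1$ negative entries. Let
$K_f$ be the set of $z\in D$ such that $(a,z)$ is compatible, $\Phi(a,z)\ge0$, and
$\sum_{a_i<0}z_i=-1$. Then
\[
\tilde H_q\big(\{x\in\R^n_>\mid f(x)<0\}\big)\cong H_c^{s-2-q}(K_f).
\]
\end{corollary}
\begin{proof}
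The space $W(\{a\})$ contains the closed set $D\times\{y\in X_c\mid a\cdot y\ge0\}$. Its
complement has closed half-spaces as fibers over $y\notin X_c$, and empty fibers
otherwise. As above,
\[
H^j_c(\{f\ge0\})\cong H_c^{j+d+1}(W(\{a\}))\cong H_c^{j+d+1-m+s}(K(\{a\})).
\]
Now use $K(\{a\})\cong K_f\times\R_>$, $m=n+d+1$, and (C5) with $j=n-1-q$.
\end{proof}

\begin{running}
For $f=c_1-c_2x+c_3x^2$, we have $s=1$, and the only candidate for $K_f$ is
$z=(\frac12,-1,\frac12)$, with $\Phi=\frac12\ln(4c_1c_3/c_2^2)$. If $c_2^2\le4c_1c_3$,
then $K_f$ is a point, and $\{f<0\}$ is empty. Otherwise, $K_f$ is empty, and $\{f<0\}$
is an interval.
\end{running}

\section{The total Betti number} \label{sec:betti}

\subsection{Critical points}

Let $k\ge1$, let $\ell_1,\ldots,\ell_M$ be nonzero affine functions of $v\in\R^k$, and
let $\Omega$ be the set where none of them vanishes. We say that a function on $\Omega$
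has {\em degree at most} $\delta$ if it is a polynomial of degree at most $\delta$ in
$v_1,\ldots,v_k,1/\ell_1,\ldots,1/\ell_M$. Differentiation raises the degree by at most
one. The function
\[
R=1+|v|^2+\sum_{i=1}^M\ell_i^{-2}
\]
has degree at most two and is proper on $\Omega$. For $0\le p\le k$, let
$\mu(k,p)=3^k\,2^{\binom p2}(2k)^p$.

\begin{lemma} \label{lem:rolle}
Let $g_1,\ldots,g_k$ be smooth functions on $\Omega$ whose first partial derivatives
have degree at most four, and let $g_{p+1},\ldots,g_k$ have degree at most three. Then
$g_1=\cdots=g_k=0$ has at most $\binom{M+k}{k}\mu(k,p)$ nondegenerate solutions.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:rolle}.
\end{proof}

\begin{lemma} \label{lem:morse}
Write $v=(\xi,\omega)\in\R^p\times\R^{k-p}$, and let
$\Phi=\sum_i\zeta_i\ln|\alpha_ic_i/\zeta_i|$, where the functions $\zeta_i=\zeta_i(\xi)$
and $\alpha_i=\alpha_i(\omega)$ are among $\ell_1,\ldots,\ell_M$. For every union
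$\Omega'$ of components of $\Omega$,
\[
b_c(\{v\in\Omega'\mid\Phi(v)\ge0\})\le\tbinom{M+k}{k}\big(1+\mu(k,p)\big).
\]
\end{lemma}
\begin{proof}
The components of $\Omega$ are convex, and there are at most $\binom{M+k}{k}$ of them.
By (C1) and (C5), it suffices to show $b(U)\le\binom{M+k}{k}\mu(k,p)$ for the open set
$U=\{v\in\Omega'\mid\Phi(v)<0\}$.

Every finite-dimensional subspace of $H_*(U)$ comes from a compact set $Q\subseteq U$.
Let
\[
g=\Phi+\eps R+w\cdot v,\qquad\text{where }\eps>0\text{ and }|w|<\eps .
\]
Then $g>\Phi$. Since $|\Phi|=O(\sqrt R\,\ln 2R)$, the function $g$ is proper and bounded
below on $\Omega'$. For small $\eps$, it is negative on $Q$, and for generic $w$, it is
a Morse function. Hence a compact sublevel set of $g$ lies between $Q$ and $U$. By the
Morse inequalities, the dimension of the given subspace is at most the number of
critical points of $g$.

The derivatives $\partial g/\partial\omega_j$ have degree at most three. Each of the $p$
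derivatives $\partial g/\partial\xi_j$ is a linear combination of the $\ln|\ell_i|$ plus
a function of degree at most three. Hence Lemma~\ref{lem:rolle} applies.
\end{proof}

\subsection{The upper bound}

\begin{theorem}[upper bound] \label{thm:upper}
Let $d\ge1$ and $k=d+r-2\ge1$. For every system as in Definition~\ref{def:sys},
\[
b_c(Z)\le6\cdot3^k\,2^{\binom{d-1}{2}}\,(2k)^{d-1}\binom{4m+k}{k}.
\]
If $Z$ is regular, then the same bound holds for $b(Z)$.
\end{theorem}
\begin{proof}
We may assume $Z\ne\emptyset$. Then $\ker A$ contains a positive vector, and every
nonzero $a\in\Lambda$ has a negative entry. Hence $K(\{0\})$ is a point, and $z\neq0$ on
all other sets $K(\sigma)$. We split these sets according to the cells $\tau$ of $D$.
By Theorem~\ref{thm:dual} and (C1),
\[
b_c(Z)\le1+\sum_{\sigma,\tau}b_c(\{(a,z)\in\sigma\times\tau\mid\Phi(a,z)\ge0\}),
\]
where the sum runs over the compatible pairs of nonzero cells.

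We group these pairs by their linear spans $\Lambda'$ and $D'$. The spans are
intersections of $\Lambda$ and $D$ with coordinate hyperplanes, and hence there are at
most $\binom m{j_1}\binom m{j_2}$ groups with codimensions $j_1$ and $j_2$. For a given
group, choose a coordinate $a_i$ not identically zero on $\Lambda'$ and a coordinate
$z_{i'}$ not identically zero on $D'$. They vanish nowhere on the cells of the group.
By scaling and (C4), we may restrict to $a_i=\pm1$ and $z_{i'}=\pm1$, that is, to four
affine spaces of dimension $k'=k-j_1-j_2$.

In each of them, the pairs of the group form a union of components of the complement of
the zero sets of at most $2m$ affine functions, namely the coordinates of $a$ and $z$
that do not vanish identically. If $k'\ge1$, then Lemma~\ref{lem:morse} applies with
$p=d-1-j_2$. If $k'=0$, then the space is a point. With $\mu=\mu(k,d-1)\ge3$, the group
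contributes at most $4\binom{2m+k}{k'}(1+\mu)$. By Vandermonde's identity,
\begin{align*}
b_c(Z)&\le1+4(1+\mu)\sum_{j_1,j_2}\binom m{j_1}\binom m{j_2}\binom{2m+k}{k-j_1-j_2}\\
&\le1+4(1+\mu)\binom{4m+k}{k}\le6\mu\binom{4m+k}{k}. \qedhere
\end{align*}
\end{proof}

\subsection{The lower bound}

We construct a system for which $\Phi$ decomposes into $k$ univariate functions.

\begin{theorem}[lower bound] \label{thm:lower}
Let $d,r,N\ge1$, $k=d+r-2\ge1$, and $m\ge(4N+2)k$. There is a system of $r$ equations
with $m$ distinct monomials, integer exponents, and dependency $d$ such that $Z$ is
regular and $b(Z)\ge N^k-1$.
\end{theorem}
\begin{proof}
{\em Univariate blocks.} Let $\rho>0$ be small and rational, and let $q$ range over
$\{-N,\ldots,N\}$. By the invertibility of the Vandermonde matrix, we can prescribe the
moments $\sum_q\nu_qq^j$, $j=0,\ldots,2N$, of a vector $\nu\in\R^{2N+1}$. Matching
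Taylor coefficients up to order $2N$, we find rational vectors $\nu,\nu'$ of size
$O(\rho^{-2N})$ with
\[
\sum_q\nu_q=\sum_q\nu_q\,q=\sum_q\nu'_q=0
\]
such that, for $|t|\le\rho$,
\begin{align*}
-\sum_q\nu_q\,(1+qt)\ln(1+qt)&=-T(t/\rho)^2+\text{affine}+O(\rho),\\
\sum_q\nu'_q\ln(1+qt)&=-T(t/\rho)^2+\text{const}+O(\rho).
\end{align*}
Indeed, the Taylor remainders are $O(\rho^{-2N}\rho^{2N+1})$. Write
$\nu_q=\nu_q^+-\nu_q^-$ and $\nu'_q=\nu'^+_q-\nu'^-_q$ with positive rational numbers.

{\em The system.} We parametrize $D$ by $(\xi_0,\ldots,\xi_{d-1})$ and $\Lambda$ by
$(\omega_0,\ldots,\omega_{r-1})$. For every $q$ and both signs, we introduce indices $i$
with
\begin{alignat*}{3}
a_i&=\pm\omega_0, &\qquad z_i&=\pm\nu^\pm_q\,(\xi_0+q\xi_j), &\qquad j&=1,\ldots,d-1,\\
a_i&=\pm(\omega_0+q\omega_j), & z_i&=\pm\nu'^\pm_q\,\xi_0, & j&=1,\ldots,r-1.
\end{alignat*}
This gives $(4N+2)k$ indices. To reach $m$, we repeatedly replace an index by two
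indices with the same $a_i$ and half of $z_i$, which changes $\Phi$ only by a linear
function of $z$. Both parametrizations are injective, $\mathbf 1\cdot z=0$, and every
nonzero $z\in D$ has at least four nonzero entries. Hence Fact~\ref{fac:real} applies.

{\em The cells.} Let $(a,z)$ be compatible. Since both signs occur, we get
$\sign(\xi_0+q\xi_j)=\sign\omega_0$ and $\sign(\omega_0+q\omega_j)=\sign\xi_0$ for all
$j$ and $q$. For $q=0$, this gives $\sign\xi_0=\sign\omega_0$. Hence $a=0$ or
$a\in\pm\sigma_0$, where $\sigma_0$ is the $r$-dimensional cell containing
$\omega=(1,0,\ldots,0)$. By Theorem~\ref{thm:dual}, $b_c(Z)\ge b_c(K(\sigma_0))-1$.
Further, $K(\sigma_0)\cong K'\times\R^2_>$, where $K'$ is the section
$\xi_0=\omega_0=1$.

{\em The count.} As $c$ varies, the summand $z\cdot\ln c$ of $\Phi$ runs through all
affine functions of $\xi_1,\ldots,\xi_{d-1}$. Hence we can choose $c$ such that, on the
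cube $|\xi_j|,|\omega_j|\le\rho$ in this section,
\[
\Phi=\frac12-\sum_{j=1}^{d-1}T(\xi_j/\rho)^2-\sum_{j=1}^{r-1}T(\omega_j/\rho)^2+O(\rho).
\]
The extremal points of $T$ divide the cube into $N^k$ boxes. For small $\rho$, the
function $\Phi$ is negative on the boundary of every box and positive at some interior
point. These inequalities survive a small perturbation of $c$ that makes $Z$ regular.
By (C4), $\dim H^0_c(K')\ge N^k$.
\end{proof}

\begin{corollary}[order of growth]
Let $d,r\ge1$ and $k=d+r-2\ge1$. Let $\beta(m,d,r)$ be the maximum of $b(Z)$ over all
systems with regular $Z$. There is an absolute constant $C$ such that
\[
\Big(\frac m{8k}\Big)^k-1\ \le\ \beta(m,d,r)\ \le\
2^{\binom{d-1}{2}}(d-1)!\,\Big(\frac{Cm}{k}\Big)^k,
\]
where the lower bound is for $m\ge12k$. For fixed $d$ and $r$, we have
$\beta(m,d,r)=\Theta(m^{d+r-2})$.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:lower}, take $N=\lfloor(m-2k)/4k\rfloor\ge m/8k$. In
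Theorem~\ref{thm:upper}, use $(2k)^{d-1}\le(d-1)!\,e^{2k}$ and, since $k\le2m$,
$\binom{4m+k}{k}\le(6em/k)^k$.
\end{proof}

\section{Connected components} \label{sec:comp}

By Corollary~\ref{cor:hyp}, the components of $K_f$ contribute to homology in degree
$s-2$. To obtain components of a hypersurface, we therefore take $s=2$. Then all but two
summands of $-\Phi$ are convex, and we cannot use the signed weights of the previous
section. Instead, we perturb positive weights around the function
\[
\varphi(u)=\tfrac23\big((1+u)^{3/2}-1\big)-u .
\]
It has two useful properties: it is a positive superposition of terms $\ell\ln\ell$ (up
to an affine function), and its Legendre transform $\theta^2+\theta^3/3$ is a
polynomial. The first property gives the following lemma.

\begin{lemma} \label{lem:approx}
For every $L\ge1$, there are $C_L,\mu_L>0$ with the following property. Let $P,Q$ be
polynomials of degree at most $L$ whose coefficients have absolute value at most
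$\mu\le\mu_L$. Then there are affine functions $\ell,\ell_1,\ldots,\ell_L$ of $(u,u')$
such that, for $|u|,|u'|\le\rho\le\frac14$, the $\ell_i$ are positive and
\[
\Big|\sum_{i=1}^L\ell_i\ln\ell_i+\ell-\big(\varphi(u)+P(u)+u'Q(u)\big)\Big|
\le C_L\,(\rho^{L+2}+\mu^2).
\]
If $Q=0$, then these functions do not depend on $u'$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:approx}.
\end{proof}

\begin{theorem}[components] \label{thm:comp}
Let $d\ge3$, $N\ge1$, and $m\ge3d\,2^dN$. There is a polynomial $f$ with $m$ monomials,
dependency $d$, and exactly two negative coefficients whose positive zero set is regular
and has at least $N^{d-2}$ connected components.
\end{theorem}
\begin{proof}
Let $J=d-2$. We work on the cube $|u_0|,\ldots,|u_J|\le\rho$ and let $\rho\to0$, with
$d$ and $N$ fixed.

{\em Step 1: a function with many zeros.} With $v(u)=\sqrt{1+u}-1$, we have $u=2v+v^2$
and $\varphi=v^2+\frac23v^3$. Hence
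\[
E(u,\theta):=\varphi(u)-u\theta+\theta^2+\tfrac13\theta^3
=(v-\theta)^2\,\big(1+\tfrac13(2v+\theta)\big).
\]
Let $\vartheta(u)=\frac\rho2\,T(u/\rho)$ and $w=u_1-u_0$, and define
\begin{align*}
E_1&=E(u_1,w/4)+E(u_0,-w/4)=\varphi(u_0)+\varphi(u_1)-w^2/8,\\
E_{j+1}&=E(u_{j+1},\vartheta(u_j))\quad\text{for }1\le j<J,\\
E_{J+1}&=\vartheta(u_J)^2 .
\end{align*}
These functions are nonnegative on the cube. Since $v(u_0)=-v(u_1)$ implies $w=4v(u_1)$,
their common zeros are the solutions of
\[
v(u_0)=-v(u_1),\qquad v(u_{j+1})=\vartheta(u_j)\quad(1\le j<J),\qquad\vartheta(u_J)=0 .
\]
After substituting $u=\rho\,U$ and dividing by $\rho/2$, this system converges in $C^1$
to
\[
U_0=-U_1,\qquad U_{j+1}=T(U_j)\quad(1\le j<J),\qquad T(U_J)=0 .
\]
The limit system has exactly $N^J$ solutions in $[-1,1]^{J+1}$, all interior and
nondegenerate. Fix disjoint closed boxes around them, in the coordinates $U$. The
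functions $\rho^{-2}E_j$ converge uniformly to $\frac18(U_0+U_1)^2$,
$\frac14(U_{j}-T(U_{j-1}))^2$, and $\frac14T(U_J)^2$, respectively. Hence there is
$\gamma>0$ such that, for all small $\rho$, every box contains a common zero of the
$E_j$, and $\sum_jE_j\ge\gamma\rho^2$ on its boundary.

Now let
\[
\lambda_j=\rho^{\,9N2^{J-j}},\qquad\eps_1=1,\qquad\eps_{j+1}=\lambda_j\eps_j,\qquad
\eps=\eps_{J+1}=\rho^{\,9N(2^J-1)},
\]
and $G=\sum_{j=1}^{J+1}\eps_jE_j$. Then $G$ has a zero in every box, and
$G\ge\gamma\eps\rho^2$ on the boundary of every box.

{\em Step 2: approximation.} We regroup the terms as
\[
G+\frac{w^2}{8}=\varphi(u_0)+\sum_{j=1}^J\eps_j
\big(\varphi(u_j)+P_j(u_j)+u_{j+1}Q_j(u_j)\big),
\]
where $P_j=\lambda_j(\vartheta^2+\vartheta^3/3)$ and $Q_j=-\lambda_j\vartheta$ for
$j<J$, whereas $P_J=\lambda_J\vartheta^2$ and $Q_J=0$. These polynomials have degree at
most $3N$ and coefficients of size $O(\lambda_j\rho^{-3N})$, which tends to zero. We
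apply Lemma~\ref{lem:approx} with $L=9N2^J$ to each of the $J+1$ summands. Since
$\eps_j\lambda_j^2=\eps\rho^{9N}=\rho^L$, the total error is
\[
O\Big(\rho^{L+2}+\sum_{j=1}^J\eps_j\lambda_j^2\rho^{-6N}\Big)=O(\eps\rho^{3N})
=o(\eps\rho^2).
\]
The factors $\eps_j$ can be absorbed, since $\eps_j\,\ell\ln\ell$ and
$(\eps_j\ell)\ln(\eps_j\ell)$ differ by an affine function. We now fix a small $\rho$
and obtain $(J+1)L\le m-3$ affine functions $\ell_i$, positive on the cube, such that
\begin{equation} \label{eq:approx}
\Big|\sum_i\ell_i\ln\ell_i-\frac{w^2}8+\text{affine}-G\Big|<\frac{\gamma\eps\rho^2}{4}
\end{equation}
on the cube. After appending small positive functions and perturbing, we may assume that
there are exactly $m-3$ functions $\ell_i$, that they are rational, and that any $d$ of
them are linearly independent.

{\em Step 3: the polynomial.} For small rational $\eta>0$, let
\[
\ell_\pm=\frac{1\pm\eta w}{8\eta^2},\qquad
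\ell_0=\ell_++\ell_--\sum_{i=1}^{m-3}\ell_i .
\]
They are positive on the cube, and by Taylor expansion,
\[
\ell_0\ln\ell_0-\ell_+\ln\ell_+-\ell_-\ln\ell_-=-\frac{w^2}8+\text{affine}+O(\eta^2).
\]
Let $a=(1,\ldots,1,-1,-1)$ and $z(u)=(\ell_0,\ell_1,\ldots,\ell_{m-3},-\ell_+,-\ell_-)$.
Let $D$ be the span of the vectors $z(u)$, $u\in\R^{d-1}$. It is a rational subspace of
$\mathbf 1^\perp$ of dimension $d$, and its nonzero vectors have at least $m-d-2\ge3$
nonzero entries. Fact~\ref{fac:real} provides the exponents of
$f=a\cdot(c\circ x^B)$.

The map $u\mapsto4\eta^2z(u)$ parametrizes the affine hyperplane in $D$ that contains
$K_f$, and
\[
\Phi(a,z(u))=-\sum_{i=0}^{m-3}\ell_i\ln\ell_i+\ell_+\ln\ell_++\ell_-\ln\ell_-
+z(u)\cdot\ln c .
\]
The last term is an arbitrary affine function of $u$. By~\eqref{eq:approx}, for small
$\eta$, there is an open set of $c$ such that, on the cube,
\[
\big|\Phi(a,z(u))-\big(\tfrac12\gamma\eps\rho^2-G\big)\big|<\tfrac14\gamma\eps\rho^2 .
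\]
We choose $c$ in this set such that $Z$ is regular. Then $\Phi$ is positive at a point
of every box and negative on its boundary. By (C4), $\dim H^0_c(K_f)\ge N^J$, and by
Corollary~\ref{cor:hyp} with $s=2$, the set $\{f<0\}$ has at least $N^J+1$ components.
Finally, by (C5),
\[
b_0(Z)=\dim H^{n-1}_c(Z)=\dim\tilde H_0(\R^n_>\setminus Z)\ge N^J . \qedhere
\]
\end{proof}

For $d\le2$, a regular hypersurface has at most three components~\cite{BHT,DRR}. Hence
the number of components has a bound independent of $n$ if and only if $d\le2$.

\section{Examples} \label{sec:exa}

\begin{example} \label{exa:1}
{\bf Dependency three} hypersurface with {\bf $n+1$ compact components}.

For $d=3$, there is a direct construction. Let $p_0,\ldots,p_n\in(0,1)$ be distinct, let
$u_i=\ln x_i$ for $i=1,\ldots,n$, and let $u_0=1-u_1-\cdots-u_n$. Consider
\[
f=1-\delta+\frac{\delta}{n+1}\sum_{i=0}^ne^{-tu_i}-g,\qquad
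g=\prod_{i=0}^np_i^{u_i}+\prod_{i=0}^n(1-p_i)^{u_i}.
\]
As a function of $x$, it has $n+4$ monomials. By the weighted AM--GM inequality, $g\le1$
on the simplex $u\ge0$, with equality only at the $n+1$ vertices. Fix disjoint closed
balls centered at the vertices. Choose $\delta>0$ such that $g<1-2\delta$ where their
boundary spheres meet the simplex. The part of the spheres with $g\ge1-\delta$ is
compact and disjoint from the simplex. Hence, for large $t$, we have $f>0$ on the
spheres, whereas $f<0$ at the centers. Every ball contains a compact component of $Z$.
This persists under small perturbations, so we can take $Z$ regular and the exponents
rational.
\end{example}

\begin{example}
{\bf Dependency two} hypersurfaces are {\bf essentially univariate}.

For $d=2$, the set $K_f$ lies in the polytope
$\{z\in D\mid a\circ z\ge0,\ \sum_{a_i<0}z_i=-1\}$, which has dimension at most one. If
it is a segment, write it as $z=\bar z\circ(\mathbf 1+tq)$, $t\in[-1,1]$, omitting the
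entries that vanish identically. With $b=\bar z\circ q$,
\[
\frac{\mathrm d\Phi}{\mathrm dt}=\text{const}-\ln\prod_i(1+tq_i)^{b_i}.
\]
The product is the function studied in~\cite[Section~3.1]{DM}. Under the sign conditions
given there, it is strictly monotone. Then $\Phi$ is strictly convex or concave, $K_f$
consists of at most two intervals, and $b(\{f<0\})\le3$, independently of $n$.
\end{example}

\begin{example}
The {\bf number of negative coefficients} determines the possible {\bf degrees}.

Since $\dim K_f\le d-1$, Corollary~\ref{cor:hyp} gives $\tilde H_q(\{f<0\})=0$ unless
$s-d-1\le q\le s-2$. For $s=1$, it states that $f\ge0$ if and only if
$K_f\ne\emptyset$, which is the relative entropy certificate of~\cite{CS}. If both signs
occur at least $d+2$ times, then $\{f<0\}$ and $\{f>0\}$ are nonempty and connected, and
hence a regular $Z$ is connected. In particular, the Betti numbers in
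Theorem~\ref{thm:lower} can be large while there is only one component.
\end{example}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:rolle}} \label{app:rolle}

\begin{proof}
We prove a more general claim by induction on $p$. Let the first partial derivatives of
$g_j$ have degree at most $s_j$, where $s_j\ge1$, and let $S\ge\max(2,\sum_js_j)$. For
$j>p$, let $g_j$ have degree at most $\delta_j$, where $\delta_j\ge1$. Then the number of
nondegenerate solutions is at most
\begin{equation} \label{eq:rolle}
\binom{M+k}{k}\ \prod_{j>p}\delta_j\ \prod_{i=0}^{p-1}(2^iS+1).
\end{equation}
The lemma follows with $\delta_j=3$ and $S=4k$, since $4k+1\le6k$.

For $p=0$, introduce variables $t_i$ and equations $\ell_i(v)\,t_i=1$. We obtain a
polynomial system in $(v,t)\in\mathbb C^k\times\mathbb C^M$ with $M$ equations of
bidegree at most $(1,1)$ and $k$ equations of bidegree at most $(\delta_j,\delta_j)$.
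Nondegenerate solutions remain nondegenerate. By the bihomogeneous B\'ezout
theorem~\cite{MS}, their number is at most the coefficient of $\alpha^k\beta^M$ in
$(\alpha+\beta)^{M+k}\prod_j\delta_j$, which is~\eqref{eq:rolle}.

For $p\ge1$, let $F$ be a finite set of nondegenerate solutions. They persist if we add
small constants to the $g_j$, $j\ne p$. By Sard's theorem, we may therefore assume that
these $k-1$ functions define a regular curve $\Gamma$, closed in $\Omega$. The Jacobian
determinant $\Delta$ of $g_1,\ldots,g_k$ has degree at most $S$, and it is the
derivative of $g_p$ along a nowhere vanishing tangent field of $\Gamma$.

Let $\nu$ be the number of noncompact components of $\Gamma$ that meet $F$. The points of
$F$ cut out $|F|-\nu$ disjoint open arcs with both ends in $F$. On each arc, $g_p$ is
nonconstant and vanishes at the ends, so that $\Delta$ takes both signs. Hence, for a
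small regular value $\eps$ of $\Delta|_\Gamma$, the system with $g_p$ replaced by
$\Delta-\eps$ has at least $|F|-\nu$ nondegenerate solutions. Since $R$ is proper, for a
large regular value $R_0$ of $R|_\Gamma$, the system with $g_p$ replaced by $R-R_0$ has
at least $2\nu$ nondegenerate solutions.

Both systems satisfy the assumptions of the claim with $p-1$ and $2S$, where
$\delta_p=S$ and $\delta_p=2$, respectively. By induction,
\[
|F|\le\binom{M+k}{k}\ \prod_{j>p}\delta_j\ \big(S+\tfrac12\cdot2\big)
\prod_{i=0}^{p-2}(2^{i+1}S+1),
\]
which is~\eqref{eq:rolle}.
\end{proof}

\section{Proof of Lemma~\ref{lem:approx}} \label{app:approx}

\begin{proof}
All implied constants depend only on $L$. We have
\[
\varphi''(u)=\frac1{2\sqrt{1+u}}=\frac1{2\pi}\int_0^1\frac1{1+qu}\,
\frac{\mathrm dq}{\sqrt{q(1-q)}} .
\]
Gauss quadrature~\cite{Sz} for this positive measure provides distinct nodes
$q_1,\ldots,q_L\in(0,1)$ and positive weights $w_i$ that reproduce the moments of order
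less than $2L$. Hence $\sum_iw_i/(1+q_iu)=\varphi''(u)+O(|u|^L)$. Solving a Vandermonde
system, we find $w'_i=w_i+O(\mu)$ with
\[
\sum_i\frac{w'_i}{1+q_iu}=\varphi''(u)+P''(u)+O(|u|^L).
\]
For small $\mu_L$, the numbers $\nu_i=w'_i/q_i^2$ lie between two positive constants.
Integrating twice gives
\[
\sum_i\nu_i\,(1+q_iu)\ln(1+q_iu)=\varphi(u)+P(u)+\text{affine}+O(|u|^{L+2}).
\]
The matrix $(q_i^j)_{i,j=1}^L$ is invertible, and hence there are $\kappa_i=O(\mu)$ with
\[
\sum_i\nu_i\kappa_i\ln(1+q_iu)=Q(u)-Q(0)+O(|u|^{L+1}).
\]
If $Q=0$, we take $\kappa_i=0$. Let $\ell_i=\nu_i\,(1+q_iu+\kappa_iu')$, which is
positive for $|u|,|u'|\le\frac14$ and small $\mu_L$. By Taylor expansion in
$\kappa_iu'$,
\[
\ell_i\ln\ell_i=\nu_i\,(1+q_iu)\ln(1+q_iu)+u'\,\nu_i\kappa_i\ln(1+q_iu)
+\text{affine}+O(\mu^2).
\]
Summing over $i$ proves the lemma.
\end{proof}

\end{document}
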